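\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newcommand{\lid}{\chi_{lid}}
\newcommand{\clac}{\mathscr C}
\newcommand{\clak}{\mathscr K}
\newcommand{\sd}{\mathbin{\triangle}}

\renewenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\par\noindent\textbf{Proof of #1.} }{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\title{Locally identifying coloring of sparse graphs\\ with almost linearly many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A proper coloring is \emph{locally identifying} if adjacent vertices with different closed neighborhoods have different sets of colors on these neighborhoods. Gon\c{c}alves, Parreau and Pinlou showed that a bounded number of colors suffices in every class of bounded expansion. For graphs with no $K_n$ minor, their bound is $n^{O(n^2)}$. We prove that $O(D\log^4 D)$ colors suffice for every graph whose depth-$3$ minors have at most $D$ edges per vertex. It follows that the lid-chromatic number of every proper minor closed class is within a polylogarithmic factor of its chromatic number. In particular, it is $n^{1+o(1)}$ for graphs with no $K_n$ minor and $k^{1+o(1)}$ for graphs of tree-width $k$. A separate argument lowers the bound for planar graphs from $1280$ to $32$.
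\end{abstract}

\section{Introduction}

In a vertex-colored graph, a vertex \emph{sees} the colors that occur on its closed neighborhood. The coloring is \emph{locally identifying}, or a \emph{lid-coloring}, if it is proper and two adjacent vertices see the same set of colors only when their closed neighborhoods coincide. The \emph{lid-chromatic number} $\lid(G)$ is the least number of colors in a lid-coloring of $G$.

This parameter is due to Esperet, Gravier, Montassier, Ochem and Parreau~\cite{EGMOP}. It is not bounded in terms of the chromatic number $\chi$ or the degeneracy, since the graph obtained from $K_n$ by subdividing every edge twice needs $n$ colors. Yet they found that $2\chi$ colors suffice for several structured classes, such as $k$-trees, interval graphs and cographs, and they asked whether $\lid$ is bounded on planar graphs. Foucaud et al.~\cite{FHLPP} obtained the bound $2\Delta^2-3\Delta+3$ for maximum degree $\Delta$. Gon\c{c}alves, Parreau and Pinlou~\cite{GPP} then proved that $\lid$ is bounded on every class of bounded expansion. Their general bound is exponential in the cube of the number of colors of a low tree-depth coloring. Their second method gives $n^{O(n^2)}$ colors for graphs with no $K_n$ minor, and $1280$ colors for planar graphs. Later papers treat special families and algorithms~\cite{BKR,MS}, and we know of no published improvement of these bounds. The corresponding lower bounds, from~\cite{EGMOP}, are only $2n-2$ and $8$.

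This leaves open whether local identification is much more expensive than ordinary coloring once a minor is excluded. We show that it costs at most a polylogarithmic factor.

In Section~\ref{sec:exp}, we prove that $\lid(G)=O(D\log^4D)$ if the depth-$3$ minors of $G$ have at most $D$ edges per vertex. This is optimal up to the logarithmic factor. The proof sorts the edges $uv$ by the number of vertices adjacent to exactly one of $u$ and $v$, and uses a different argument when this number is small, intermediate or large.

In Section~\ref{sec:minor}, we deduce almost tight bounds for all proper minor closed classes. We also prove, independently of Section~\ref{sec:exp}, that planar graphs have lid-colorings with $32$ colors.

We begin with the notation and tools. One of the tools is a form of the Local Lemma in which a variable may influence arbitrarily many events.

\section{Notation and preliminary results}\label{sec:prelim}

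Graphs are finite and simple, and logarithms are in base $2$. Let $G=(V,E)$ be a graph. We write $N[u]$ for the closed neighborhood of $u$ in $G$, and $N[X]=\bigcup_{u\in X}N[u]$. The \emph{witnesses} of two vertices $u,v$ are the elements of
$$W(u,v)=N[u]\sd N[v],$$
and $u,v$ are \emph{twins} if they have no witness. A coloring $c$, proper or not, \emph{separates} the edge $uv$ if $c(N[u])\neq c(N[v])$. In this case every product coloring $(c,c')$ separates $uv$ too. A graph $\Gamma$ on $V$ \emph{secures} $uv$ if some witness of $uv$ is adjacent in $\Gamma$ to all the other vertices of $N[u]\cup N[v]$. Every proper coloring of $\Gamma$ then separates $uv$.

The \emph{density} of a graph is the maximum of $|E(H)|/|V(H)|$ over its nonempty subgraphs $H$. The density of a union is at most the sum of the densities. For an integer $k$, a graph has density at most $k$ if and only if it has an orientation with out-degrees at most $k$~\cite{Hak}, and it is then $(2k+1)$-colorable. A \emph{depth-$r$ minor} of $G$ is obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $r$. The largest density of such a minor is denoted by $\nabla_r(G)$. A class has \emph{bounded expansion} if each $\nabla_r$ is bounded on it~\cite{NO}.

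Until the end of Section~\ref{sec:exp}, $D$ is an integer and $G$ is a graph with $\nabla_3(G)\le D$. We fix an orientation of $G$ with out-degrees at most $D$. We write $N^+(v)$ for the set of out-neighbors of $v$, and $N^+[v]=N^+(v)\cup\{v\}$. We also fix a linear order on $V$.

Bondy's theorem~\cite{Bon} was applied to lid-colorings in~\cite{EGMOP,GPP}. We use it in the following lexicographic form.

\begin{lemma}\label{lem:bondy}
Let $S_1,\dots,S_m\subseteq V$. At most $m-1$ vertices occur as the first element of a nonempty set $S_i\sd S_j$.
\end{lemma}

\begin{proof}
Sort the characteristic vectors lexicographically. The first position where two of them differ is also the first position where two consecutive ones differ.
\end{proof}

\begin{lemma}\label{lem:count}
For every $u\in V$ and $s\ge0$, at most $2D+s+1$ vertices $z\in N[u]$ satisfy $|N[u]\setminus N[z]|\le s$.
\end{lemma}

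\begin{proof}
If there are $m$ such vertices, they induce a subgraph of minimum degree at least $m-s-1$. This minimum degree is at most $2D$.
\end{proof}

Two sets of vertices \emph{touch} if they intersect or are joined by an edge of $G$. Let $\Gamma$ be a graph with $V(\Gamma)\subseteq V$. An \emph{$\ell$-model} of $\Gamma$ is a family $(C_w)_{w\in V(\Gamma)}$ of subsets of $V$ such that:
\begin{itemize}
\item $w\in C_w$, and every vertex of $C_w$ is within distance $3$ of $w$ in $G[C_w]$;
\item every vertex of $G$ lies in at most $\ell$ of the sets;
\item $C_w$ and $C_x$ touch for every edge $wx$ of $\Gamma$.
\end{itemize}
When building a model, we always start from $C_w=\{w\}$ and add vertices. Bounds of the next type are well known, see~\cite{NO,HQ}. We give the sampling proof because we need the linear dependence on $\ell$.

\begin{lemma}\label{lem:model}
A graph with an $\ell$-model has density at most $2^{11}\ell D$.
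\end{lemma}

\begin{proof}
Subgraphs inherit models, so it is enough to bound $|E(\Gamma)|/|V(\Gamma)|$. For each edge $wx$ of $\Gamma$, fix a path of $G$ from $w$ to $x$ that consists of one to four vertices of $C_w$ followed by one to four vertices of $C_x$. To get one, join two shortest paths in $C_w$ and $C_x$, shortcutting if they meet.

Select each vertex of $\Gamma$ independently with probability $p=1/(16\ell)$. Assign each selected vertex to itself. Assign each other vertex $y$ of $G$ to a uniformly random selected $w$ with $y\in C_w$, if there is one. The branch set of a selected $w$ consists of the vertices reached from $w$ by a path of length at most $3$ whose vertices are all assigned to $w$. The branch sets define a depth-$3$ minor of $G$.

The path of $wx$ meets at most $8\ell$ sets of the model. So, with probability at least $p^2/2$, both $w$ and $x$ are selected and no other selected vertex has its set meeting the path. Given this, the inner vertices of the path are all assigned as in its description with probability at least $2^{-6}$. Then $wx$ is an edge of the minor. Taking expectations gives $2^{-7}p^2|E(\Gamma)|\le Dp|V(\Gamma)|$.
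\end{proof}

We use three standard results.
\begin{itemize}
\item \emph{Haxell's theorem}~\cite{Hax}: if the vertices of a graph of maximum degree at most $d\ge1$ are partitioned into sets of size at least $2d$, then some independent set meets all these sets.
\item \emph{Chernoff's bound}~\cite{AS}: a binomial variable of mean $\mu$ lies outside $[\mu/2,2\mu]$ with probability at most $2e^{-\mu/8}$.
\item \emph{The Local Lemma}~\cite{AS}: finitely many events determined by independent variables can all be avoided if each has probability at most $p$ and shares variables with at most $d\ge1$ others, where $4pd\le1$.
\end{itemize}
The last result is not enough when degrees are unbounded, and we derive a one-sided version of it.

\begin{lemma}\label{lem:lll}
Let $d\ge1$, and consider finitely many independent variables with finite ranges and finitely many events. Each event is determined by a set of at most $d$ variables, of which a nonempty subset is declared to \emph{own} it. Suppose that:
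\begin{enumerate}[(i)]
\item each variable owns at most $d$ events;
\item each event has conditional probability at most $p=(2d)^{-12}$, whatever the values of the variables that do not own it.
\end{enumerate}
Then some assignment of the variables avoids all the events.
\end{lemma}

\begin{proof}
Write $x\to z$ if $x$ owns an event of which $z$ is a variable. This digraph, which may have loops, has out-degrees at most $d^2$. Put $b=2d^2$. Let $\mu(z)$ be the sum of $b^{-|\omega|}$ over all directed walks $\omega$ ending at $z$, where $|\omega|\ge0$ is the length. The sum converges, and
$$\mu(z)=1+\frac1b\sum_{x\to z}\mu(x).$$
Define the \emph{level} of $z$ as $h(z)=\lfloor\log_b\mu(z)\rfloor\ge0$. The identity has two consequences. First, $x\to z$ implies $h(z)\ge h(x)-1$. Second, for each $z$, at most $b^2$ variables $x\to z$ have $h(x)\ge h(z)$, because each of them has $\mu(x)>\mu(z)/b$.

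The level of an event is the largest level of its owners. All the variables of an event of level $i$ have level at least $i-1$. We fix the variables level by level, from the top. Once level $i$ is fixed, we require that no event of level greater than $i$ occurs, and that each event of level $i$ has conditional probability at most $\sqrt p$.

Suppose that this has been achieved for level $i+1$, and sample the variables of level $i$. An event of level $i+1$ is now determined, and it occurs with probability at most $\sqrt p$. An event of level $i$ had conditional probability at most $p$ before this step, since none of its owners was fixed. By Markov's inequality, its new conditional probability exceeds $\sqrt p$ with probability at most $\sqrt p$. A variable $z$ of level $i$ is involved in at most $b^2d$ of these failures, since each comes from an event with an owner $x\to z$ of level at least $i$. So each failure shares sampled variables with at most $b^2d^2=4d^6$ others, and the Local Lemma avoids them all.

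After level $0$, every event is determined and has conditional probability less than $1$. Hence none occurs.
\end{proof}

\section{Classes of bounded expansion}\label{sec:exp}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $D\ge2$, every graph $G$ with $\nabla_3(G)\le D$ satisfies
$$\lid(G)\le C\,D\log^4D.$$
\end{theorem}

No bound smaller than linear is possible, since some $D$-trees need $2D+2$ colors~\cite{EGMOP}. The twice subdivided cliques show that $\nabla_3$ cannot be replaced by $\nabla_0$. Minors cannot be replaced by topological minors either, since some graphs of maximum degree $\Delta$ need $\Delta^2-\Delta+1$ colors~\cite{EGMOP}.

Put
$$L=\lceil c_0\log D\rceil\qquad\text{and}\qquad P=D^5,$$
where $c_0$ is a sufficiently large absolute constant. As $D$ may be increased, we assume that it is sufficiently large in terms of $c_0$. All implicit constants are absolute. An edge $uv$ of $G$ is
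\begin{itemize}
\item \emph{close} if $1\le|W(u,v)|\le L$,
\item \emph{medium} if $L<|W(u,v)|\le P$,
\item \emph{far} if $|W(u,v)|>P$.
\end{itemize}
We prove one statement for each kind of edge.

\begin{proposition}\label{prop:close}
Some graph $\Gamma_1$ on $V$ of density $O(D\log^2D)$ secures all the close edges.
\end{proposition}

\begin{proposition}\label{prop:medium}
There are a coloring $\rho$ of $V$ with $O(\log^2D)$ colors and a graph $\Gamma_2$ on $V$ of density $O(D)$ such that $(\rho,\varphi)$ separates all the medium edges, for every proper coloring $\varphi$ of $\Gamma_2$.
\end{proposition}

\begin{proposition}\label{prop:far}
Let $k$ be an integer with $DL\le k\le D^{3/2}$. Every graph $\Gamma$ on $V$ of density at most $k$ has a proper coloring with at most $131k$ colors that separates all the far edges of $G$.
\end{proposition}

\begin{proofof}{Theorem~\ref{thm:main}}
Apply Proposition~\ref{prop:far} to $\Gamma=G\cup\Gamma_1\cup\Gamma_2$, with $k=O(D\log^2D)$, and let $\varphi$ be the resulting coloring. Then $(\rho,\varphi)$ is proper on $G$, separates every edge that has a witness, and uses $O(D\log^4D)$ colors.
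\end{proofof}

We start with the close edges. We group the vertices into random clusters of nearly equal neighborhoods, by the method of C\u{a}linescu, Karloff and Rabani~\cite{CKR}. A large cluster is almost a clique, which leaves enough room in it to build a model.

\medskip

\begin{proofof}{Proposition~\ref{prop:close}}
Let $\lambda(u,v)$ be the first vertex of $W(u,v)$. For a set $E'$ of close edges, let $\Gamma(E')$ be the graph on $V$ in which, for each $uv\in E'$, the vertex $\lambda(u,v)$ is joined to all the other vertices of $N[u]\cup N[v]$. This graph secures the edges of $E'$, and we have to bound its density when $E'$ contains all the close edges.

Put $I=\lceil2\log(3D)\rceil$ and $L'=(I+2)L=O(\log^2D)$, and define
$$B_i(u)=\{z\in N[u]:|W(u,z)|\le iL\}.$$
By Lemma~\ref{lem:count}, $|B_i(u)|\le3D$ for $i\le I+3$. Every close edge $uv$ satisfies
\begin{equation}\label{eq:balls}
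B_i(u)\setminus W(u,v)\subseteq B_{i+1}(v).
\end{equation}

Call a close edge \emph{thin} if one of its ends $u$ has $|B_2(u)|\le3L$, and \emph{thick} otherwise. By~\eqref{eq:balls}, each end $y$ of a thin edge has $|B_1(y)|\le4L$, so $y$ is incident with at most $4L$ close edges. Adding $u$ and $v$ to $C_{\lambda(u,v)}$ for each thin edge $uv$ therefore gives a $(4L+1)$-model. By Lemma~\ref{lem:model}, the thin edges contribute $O(DL)$ to the density.

For the thick edges, choose $i\in\{3,\dots,I+2\}$ and a permutation of $V$, uniformly and independently. The \emph{center} of $u$ is the vertex of $B_i(u)$ that comes first in the permutation. Let $uv$ be thick, and write $b_j=|B_j(u)|$, so that $b_j>3L$ for $j\ge2$. Given $i$, the probability that $u$ and $v$ have the same center is, by~\eqref{eq:balls},
$$\frac{|B_i(u)\cap B_i(v)|}{|B_i(u)\cup B_i(v)|}\ge\frac{b_{i-1}-L}{b_{i+1}+L}\ge\frac12\cdot\frac{b_{i-1}}{b_{i+1}}.$$
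The product of the $I$ ratios $b_{i-1}/b_{i+1}$ telescopes and is at least $(3D)^{-2}$. Their geometric mean, and hence their average, is at least $1/2$. So $u$ and $v$ have the same center with probability at least $1/4$.

\begin{claim}
For any $i$ and any permutation, let $E'$ be the set of close edges whose ends have the same center. Then $\Gamma(E')$ has a $10L'$-model.
\end{claim}

Let $X$ be the cluster of all vertices with a given center $z$. Then $X\subseteq N[z]$, and $|W(y,z)|\le L'$ for all $y\in X$.

If $|X|\le4L'$, add $X\cup\{z\}$ to $C_w$ for each $w=\lambda(u,v)$ with $uv\in E'$ inside $X$. By Lemma~\ref{lem:bondy}, there are at most $4L'$ such vertices $w$. Each is adjacent to a vertex of $X$, so the distance condition holds, and $C_w$ touches every vertex of $N[X]$.

Suppose that $|X|>4L'$. For each $y\in X$ and each $w\in W(y,z)$, we add to $C_w$ a path of length at most $2$ from $w$ to $y$. If $w\in N[y]$, we use the edge $wy$. Otherwise $w\in N[z]\setminus N[y]$, and we need a middle vertex.
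\begin{itemize}
\item If $|X\setminus N[w]|>|X|/4$, we use $z$. At most $4L'$ vertices $w\in N[z]$ satisfy this inequality, since each vertex of $X$ misses at most $L'$ vertices of $N[z]$.
\item Otherwise, since $|X\setminus N[y]|\le L'$, the vertices $w$ and $y$ have at least $|X|/2$ common neighbors in $X$, and we use one of them. There are at most $L'|X|$ pairs $(y,w)$, so a greedy choice uses each middle vertex at most $2L'+1$ times.
\end{itemize}
Let $uv\in E'$ lie inside $X$. As $W(u,v)\subseteq W(u,z)\cup W(v,z)$, the set $C_x$ contains $u$ or $v$ for every witness $x$ of $uv$. Hence $C_{\lambda(u,v)}$ touches $C_x$ both for $x\in W(u,v)$ and for $x\in N[u]\cap N[v]$.

Each vertex belongs to one cluster and is the center of at most one. So it lies in at most $10L'$ sets, which proves the claim.

\smallskip
Now take any subgraph of the graph defined by the thick edges. Each of its edges belongs to $\Gamma(E')$ with probability at least $1/4$. By the claim and Lemma~\ref{lem:model}, the subgraph has $O(L'D)$ edges per vertex.
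\end{proofof}

For a medium edge, we would like to find a color class of $\rho$ that contains exactly one witness. The next lemma shows that this is enough.

\begin{lemma}\label{lem:single}
For $A\subseteq V$, define a graph $\Gamma_A$ on $A$ as follows: whenever an edge $uv$ of $G$ has exactly one witness $w$ in $A$, join $w$ to all the other vertices of $(N[u]\cup N[v])\cap A$. Then $\Gamma_A$ has density $O(D)$.
\end{lemma}

\begin{proof}
Write $S_v=N[v]\cap A$. Let $F$ be a maximal forest among the edges $uv$ of $G$ with $|S_u\sd S_v|=1$, and root its components. Each edge $wx$ of $\Gamma_A$ comes from an edge $uv$ with $\{w,x\}\subseteq S_u$ and $\{w,x\}\not\subseteq S_v$. The path of $F$ from $u$ to $v$ contains an edge $u'v'$ with the same two properties. Up to exchanging $w$ and $x$, we then have $S_{v'}=S_{u'}\setminus\{w\}$. So it suffices to build a model in which $C_w$ touches every vertex of $S_u$ whenever $uv\in E(F)$ and $S_u\setminus S_v=\{w\}$.

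Fix $u$. If the parent $v$ of $u$ satisfies $S_u\setminus S_v=\{w\}$, add $u$ to $C_w$. Next, let $w_1,\dots,w_s$ be the distinct vertices for which $u$ has a child $v_j$ with $S_u\setminus S_{v_j}=\{w_j\}$. If $s\le2$, add $u$ to each $C_{w_j}$. If $s\ge3$, add $v_{j+1}$ and $v_{j+2}$ to $C_{w_j}$, with indices modulo $s$. Both lie in $N[w_j]$, and $S_{v_{j+1}}\cup S_{v_{j+2}}=S_u$. We obtain a $6$-model, and Lemma~\ref{lem:model} applies.
\end{proof}

A random $\rho$ works if every vertex is a witness of few edges. The following lemma will allow us to secure all the other medium edges at a linear cost. Its last step is a light edge argument, of the kind used for defective colorings in~\cite{OOW}.

\begin{lemma}\label{lem:hubs}
Let $Q\ge D$ be an integer and let $(I_j,T_j)_{j\in J}$ be a finite family of pairs of subsets of $V$, all of size at most $Q$. Suppose that $G[I_j]$ is connected with diameter at most $2$, that $T_j\subseteq N[I_j]$, and that every vertex lies in at most $Q$ of the sets $I_j$. Then there is a graph $H$ on $V$ of density $O(D)$ with the following property. If $Z_j$ is the set of vertices of $T_j$ that are adjacent in $H$ to all the other vertices of $T_j$, then each vertex lies in $T_j\setminus Z_j$ for at most $8Q^{13}$ indices $j$.
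\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph on $V$ whose edges are the pairs contained in some $T_j$. Adding $I_j$ to $C_w$ for all $w\in T_j$ gives a $(Q^2+1)$-model of $\Gamma$. So $\Gamma$ has density at most $Q^4$, as $D$ is large.

Call an edge of $\Gamma$ \emph{heavy} if it is contained in $T_j$ for at least $2Q^4$ indices $j$. Consider the pairs $(e,j)$ with $e$ heavy and $e\subseteq T_j$, and make $(e,j)$ and $(e',j')$ adjacent if $e\ne e'$ and $I_j\cap I_{j'}\neq\emptyset$. This auxiliary graph has maximum degree at most $Q^4$. By Haxell's theorem, we can choose an index $j$ for each heavy edge $wx$, with $w,x\in T_j$, so that the chosen sets $I_j$ are pairwise disjoint. Adding $I_j$ to one of $C_w,C_x$ gives a $2$-model. Hence the heavy edges form a graph of density $O(D)$.

\begin{claim}
Put $d_0=2^{14}D$. Every nonempty subgraph of $\Gamma$ of minimum degree at least $d_0$ has an edge whose ends both have degree at most $4Q^9$ in this subgraph.
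\end{claim}

Suppose that a subgraph on $n$ vertices fails. Let $U$ be its set of vertices of degree greater than $4Q^9$, and let $X$ be the set of its other vertices. Then $X$ is independent in the subgraph, $|U|\le n/(2Q^5)$, and $|X|\ge n/2$. For each $x\in X$, choose $d_0$ edges $xw$ of the subgraph, and for each of them an index $j$ with $x,w\in T_j$. Let $R_x$ be the union of the corresponding sets $I_j$. We have $|R_x|\le d_0Q\le Q^3$, and every vertex lies in at most $Q^2$ of the sets $R_x$. Greedily, we find $X'\subseteq X$ with $|X'|\ge|X|/Q^5\ge|U|$ whose sets $R_x$ are pairwise disjoint.

The edges chosen at $X'$ form a graph on $X'\cup U$ with $d_0|X'|$ edges, so its density is at least $2^{13}D$. But adding $R_x$ to $C_x$ for $x\in X'$ gives a $2$-model of it. This contradicts Lemma~\ref{lem:model} and proves the claim.

\smallskip
We now delete the edges of $\Gamma$ step by step. If a non-isolated vertex has current degree less than $d_0$, we move its remaining edges to $H$ and orient them away from it. Otherwise the claim gives an edge whose ends have current degree at most $4Q^9$, and we move it to a graph $\Lambda$. In the end, $H$ has out-degrees less than $d_0$. Moreover, $\Lambda$ has maximum degree at most $4Q^9$, as one sees by looking at the moment when a vertex receives its first edge of $\Lambda$. Finally, we add the heavy edges to $H$.

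If $w\in T_j\setminus Z_j$, then $T_j$ contains an edge of $\Lambda$ at $w$ that is not heavy. This happens for at most $4Q^9\cdot2Q^4$ indices $j$.
\end{proof}

The coloring $\rho$ will be a random conflict-free coloring with geometrically decreasing probabilities, in the spirit of Pach and Tardos~\cite{PT}.

\medskip

\begin{proofof}{Proposition~\ref{prop:medium}}
Put $Q=3DP$, and call a vertex $v$ \emph{large} if $|N[v]|>2DP$. We first distribute the medium edges among \emph{blocks} $K\subseteq V$. Each block comes with sets $I_K$, $T_K$ and $Y_K$.

A medium edge $uv$ with an end that is not large gives a block $K=\{u,v\}$. We set $I_K=K$, $T_K=N[K]$ and $Y_K=\emptyset$. Note that $|T_K|\le2DP+P\le Q$.

The remaining medium edges form a graph $M$ on the large vertices. Let $K$ be a set that is connected in $M$, with $2\le|K|\le D+1$, and define
$$Y_K=\{x\in V:K\subseteq N^+(x)\},\qquad T_K=N[K]\setminus Y_K.$$
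A vertex of $T_K$ that is not in all the sets $N[y]$, $y\in K$, is a witness of an edge of a fixed spanning tree of $M[K]$. A vertex of $T_K$ that is in all these sets lies in $N^+[y]$ for some $y\in K$. Hence
$$|T_K|\le DP+(D+1)^2\le2DP.$$
The vertices of $K$ are large, so $Y_K\ne\emptyset$, and therefore $|K|\le D$. Consequently, every component of $M$ has at most $D$ vertices. Each component $K$ with an edge is declared a block, with $Y_K$ and $T_K$ as above and $I_K=K\cup\{y_K\}$ for some $y_K\in Y_K$.

By Lemma~\ref{lem:count}, each vertex is incident with at most $2D+P+1$ medium edges. It is also equal to $y_K$ for at most $D$ components $K$. So Lemma~\ref{lem:hubs} applies to the pairs $(I_K,T_K)$, and gives a graph $H$ and sets $Z_K$. Every medium edge $uv$ has its block $K$, and
$$W(u,v)\subseteq T_K,\qquad N[u]\cup N[v]\subseteq T_K\cup Y_K.$$

Suppose first that $W(u,v)$ meets $Z_K$. Let $w$ be the first vertex of $W(u,v)\cap Z_K$, and join every $x\in Y_K$ to $w$. Let $H'$ be the graph formed by all these new edges, oriented from $x$ to $w$. Then $H\cup H'$ secures $uv$. By Lemma~\ref{lem:bondy}, applied to the sets $N[y]\cap Z_K$ with $y\in K$, fewer than $|K|$ vertices $w$ arise from the block $K$. The blocks with $x\in Y_K$ are disjoint subsets of $N^+(x)$. So $H'$ has out-degrees at most $D$.

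Let $\mathcal W$ be the family of the sets $W(u,v)$ of the other medium edges. Each of them is contained in the corresponding set $T_K\setminus Z_K$, and a block has at most $D^2$ edges. So every vertex lies in at most $8Q^{13}D^2$ members of $\mathcal W$.

The colors of $\rho$ are a default color and the pairs of integers $(j,h)$ with $0\le j\le\log P$ and $1\le h\le L$. Independently, each vertex takes color $(j,h)$ with probability $2^{-j}/(100L)$, and the default color with the remaining probability. Given $W\in\mathcal W$, choose $j$ with $2^jL\le|W|<2^{j+1}L$. The number $m$ of vertices of $W$ with a color of the form $(j,h)$ is binomial, with mean between $L/100$ and $L/50$. Except with probability $2e^{-L/800}$, we have $L/200\le m\le L/25$. Condition on the set of these $m$ vertices. Their values of $h$ are independent and uniform. If no value occurs exactly once, then at least $m/2$ of the vertices repeat the value of an earlier one, which has probability at most
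$$2^m(m/L)^{m/2}\le(2/5)^m.$$
Thus the probability that no color occurs exactly once on $W$ is at most $3e^{-L/800}$. This event shares variables with at most $8PQ^{13}D^2=D^{O(1)}$ others, where the exponent does not depend on $c_0$. For $c_0$ large, the Local Lemma gives a coloring $\rho$ in which each member of $\mathcal W$ has a color that occurs exactly once.

Let $\Gamma_2$ be the union of $H$, $H'$ and the graphs $\Gamma_A$ of Lemma~\ref{lem:single}, where $A$ runs over the color classes of $\rho$. The graphs $\Gamma_A$ are vertex-disjoint, so $\Gamma_2$ has density $O(D)$. Let $\varphi$ be a proper coloring of $\Gamma_2$. It separates the edges secured by $H\cup H'$. Any other medium edge $uv$ has a witness $w$ that is its only witness in some class $A$. The color of $w$ under $(\rho,\varphi)$ then occurs only once on $N[u]\cup N[v]$, so $uv$ is separated.
\end{proofof}

It remains to treat the far edges. As in the coloring of $k$-trees in~\cite{EGMOP}, each vertex has reserved colors that it should not see. One end of a far edge has so many witnesses among its neighbors that it can be made to see a reserved color of the other end.

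\medskip

\begin{proofof}{Proposition~\ref{prop:far}}
For each far edge, we name one end the \emph{observer} and the other the \emph{avoider}. Suppose that the edge is oriented from $a$ to $b$. If $|N[b]\setminus N[a]|\ge P/2$, then $b$ is the observer, and otherwise $a$ is. In both cases the observer $u$ and the avoider $v$ satisfy $|N[u]\setminus N[v]|\ge P/2$. In particular, $u$ has at least $D^4$ in-neighbors outside $N[v]$. By Lemma~\ref{lem:count}, a vertex is the avoider of at most $D+(2D+P/2+1)\le P$ edges.

A \emph{probe} of $u$ is a set of $32k$ in-neighbors of $u$ in $G$ that is independent in $\Gamma$. As $\Gamma$ is $(2k+1)$-colorable, any $96k^2\le96D^3$ in-neighbors of $u$ contain a probe. For each vertex $u$ that is the observer of some edge, choose $D+2$ disjoint probes, and let $U$ be their union. Let $v$ be the avoider of an edge observed by $u$. If $v$ is not an out-neighbor of a vertex of $U$, then $N[v]\cap U\subseteq N^+[v]$, so one of these probes is disjoint from $N[v]$. There are at most $D|U|\le D^4$ other vertices $v$, and for each of them we choose one more probe of $u$, disjoint from $N[v]$.

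In this way, every far edge is given a probe of its observer that avoids the closed neighborhood of its avoider. At most $2D^4$ probes are chosen for each vertex, so each vertex belongs to at most $2D^5$ chosen probes.

Fix an orientation of $\Gamma$ with out-degrees at most $k$, and a palette of $128k$ \emph{special} colors. Independently, each vertex $y$ draws a uniform special color $\gamma(y)$ and a list $F(y)$ of $L$ independent uniform special colors. The vertex $y$ is \emph{active} if
\begin{itemize}
\item $\gamma(y)\neq\gamma(y')$ for all out-neighbors $y'$ of $y$ in $\Gamma$, and
\item $\gamma(y)$ is not in $F(z)$ for any $z\in N^+(y)$.
\end{itemize}
These conditions exclude at most $k+DL\le2k$ colors. For a probe $Y$, let $\Sigma(Y)$ be the set of values of $\gamma$ on the active vertices of $Y$. We apply Lemma~\ref{lem:lll} to the variables $\gamma(y)$ and $F(y)$, with two kinds of events.

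\begin{enumerate}[(1)]
\item For each chosen probe $Y$, the event $|\Sigma(Y)|<8k$, owned by the variables $\gamma(y)$ with $y\in Y$.

Fix all the other variables. Since $Y$ is independent in $\Gamma$, this fixes the excluded colors of each $y\in Y$. Reveal the owners one at a time. Each adds a new color to $\Sigma(Y)$ with conditional probability at least $1/2$. By comparison with a binomial variable of mean $16k$, the event has probability at most $2e^{-2k}$.

\item For each far edge with avoider $v$ and probe $Y$, the event that $|\Sigma(Y)|\ge8k$ and $F(v)$ contains no color of $\Sigma(Y)\setminus\gamma(N^+[v])$, owned by $F(v)$.

As $Y\cap N[v]=\emptyset$, the set $\Sigma(Y)$ does not depend on $F(v)$. If it has at least $8k$ elements, then $\Sigma(Y)\setminus\gamma(N^+[v])$ has at least $4k$. So, given all the other variables, the event has probability at most $(31/32)^L$.
\end{enumerate}

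Each event is determined by at most $D^4$ variables, and each variable owns at most $2D^5$ events. For $c_0$ large, both probabilities are at most $(4D^5)^{-12}$. Hence some assignment avoids all the events.

Give each active vertex $y$ the color $\gamma(y)$. Color the other vertices according to a proper coloring of $\Gamma$ with $2k+1$ new colors. The result is a proper coloring of $\Gamma$. For a far edge with observer $u$, avoider $v$ and probe $Y$, there is a color $\alpha\in\Sigma(Y)\setminus\gamma(N^+[v])$ that occurs in $F(v)$. The vertex $u$ sees $\alpha$ on $Y$. No vertex of $N^+[v]$ has color $\alpha$, and neither does an in-neighbor of $v$, by the definition of active vertices. So $v$ does not see $\alpha$.
\end{proofof}

\section{Minor closed classes and planar graphs}\label{sec:minor}

For a class $\clac$, let $\chi(\clac)$ and $\lid(\clac)$ be the suprema of the two parameters over $\clac$. Let $\clak_n$ be the class of graphs with no $K_n$ minor. Kostochka~\cite{Kos} and Thomason~\cite{Tho} proved that these graphs have density $O(n\sqrt{\log n})$. Theorem~\ref{thm:main} thus has the following consequences.

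\begin{corollary}\label{cor:minor}
\begin{enumerate}[(i)]
\item For $n\ge3$, we have $2n-2\le\lid(\clak_n)=O(n\log^{9/2}n)$.
\item Every proper minor closed class $\clac$ with $\chi(\clac)\ge2$ satisfies
$$\chi(\clac)\le\lid(\clac)=O\bigl(\chi(\clac)\log^{9/2}\chi(\clac)\bigr).$$
\item For $k\ge2$, the largest lid-chromatic number of a graph of tree-width $k$ is at least $2k+2$ and is $O(k\log^4k)$.
\item For $g\ge2$, the largest lid-chromatic number of a graph of Euler genus at most $g$ is $\Omega(\sqrt g)$ and $O(\sqrt g\log^4g)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), (iii) and (iv), all minors have density $O(n\sqrt{\log n})$, at most $k$, and $O(\sqrt g)$, respectively. The $k$-th power of the path on $2k+2$ vertices is a $k$-tree with lid-chromatic number $2k+2$~\cite{EGMOP}, and it has no $K_{k+2}$ minor. Complete graphs give the lower bound in (iv). For (ii), observe that $\clac\subseteq\clak_{\chi(\clac)+1}$.
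\end{proof}

The constants in Theorem~\ref{thm:main} are too large to be of use for planar graphs, which we treat directly.

\begin{theorem}\label{thm:planar}
Every planar graph $G$ satisfies $\lid(G)\le32$. If moreover $\chi(G)\le3$, then $\lid(G)\le12$.
\end{theorem}

The second bound covers outerplanar graphs, for which the bound in~\cite{EGMOP} is $20$. We do not know whether $8$ colors suffice for planar graphs, or whether the logarithmic factors can be removed from Corollary~\ref{cor:minor}.

\medskip

\begin{proofof}{Theorem~\ref{thm:planar}}
Let $f$ be a proper coloring of $G$ with $q\in\{3,4\}$ colors, which exists for $q=4$ by the Four Color Theorem. The \emph{trace} of a vertex $v$ on a color class $A$ of $f$ is $N[v]\cap A$. It is \emph{big} if it has at least two elements. Two vertices are \emph{similar} if, on each color class, their traces are equal or both big. This is an equivalence relation, and twins are similar.

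The trace of $v$ on its own color class is $\{v\}$. Hence similar vertices are adjacent, and their witnesses lie in color classes that contain no vertex similar to them. From each equivalence class, we form a \emph{group} by keeping one vertex from each set of twins. A group is a clique with at most $q-1$ vertices. If a group $K$ has three vertices, the set $W_K$ of all the witnesses of its edges lies in a single color class, and $|W_K|\ge2$.

We first choose $\sigma:V\to\{1,2\}$ so that no set $W_K$ of size at least three is monochromatic. This is the $2$-colorability of planar hypergraphs, due to Burstein and Penaud (see~\cite{EGMOP}), and we recall the argument. For a color class $A$, contract each group $K$ with $W_K\subseteq A$ and $|W_K|\ge3$ to a vertex. Keep only three edges from each such vertex to its set $W_K$, and replace the vertex by a triangle on its three neighbors. Properly color the resulting planar graph on $A$ with four colors, and merge the colors in pairs. If $q=3$, we simply take $\sigma$ constant.

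Next we give \emph{keys} to the groups, so that every edge of a group has a witness among its keys. A group of size one has no key, and a group of size two has one of its witnesses as its key. In a group $K$ of size three, each witness splits $K$ into neighbors and non-neighbors, and at least two different bipartitions occur. Any two witnesses with different bipartitions may serve as keys. If $|W_K|=2$, we take both witnesses. Otherwise we take two with different values of $\sigma$. This is possible because the pairs with different bipartitions form a connected graph on $W_K$.

We shall find $s:V\to\{1,2,3,4\}$ such that $c=(f,\sigma,s)$ has the following properties.
\begin{enumerate}[(a)]
\item No big trace is monochromatic.
\item If two adjacent vertices have traces $\{a\}$ and $\{a'\}$ on a color class of $f$, with $a\ne a'$, then $c(a)\neq c(a')$.
\item The color of a key of a group $K$ occurs only once on $N[K]$.
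\end{enumerate}
Such a coloring is locally identifying. Indeed, if two adjacent vertices are not similar, their traces on some class are different and not both big. By (a) and (b), these traces carry different sets of colors. If two vertices are similar but not twins, they have the closed neighborhoods of two members of a group, and (c) separates them. The number of colors is at most $4\cdot2\cdot4=32$ if $q=4$, and $3\cdot4=12$ if $q=3$.

We define $s$ separately on each set $A'=A\cap\sigma^{-1}(i)$, where $A$ is a color class of $f$. It will be a proper $4$-coloring of a planar graph $H$ on $A'$. Write $S_v=N[v]\cap A'$ and fix a plane drawing of $G$. Besides $A'$, keep the vertices outside $A$ whose trace on $A$ is a single vertex of $A'$, and the groups whose traces on $A$ are big. Every group with a key in $A'$ is among these groups. Keep all the edges between the kept vertices and $A'$, and the further edges named below. Delete everything else.

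Keep the edges between the vertices with a one-element trace, and contract each of these vertices into its neighbor in $A'$. This gives (b) for $a,a'\in A'$, since the two adjacent vertices in (b) cannot belong to $A$. Each kept group $K$ is treated according to its number of keys in $A'$.

\begin{enumerate}[C{a}se 1:]
\item No key. Contract each $v\in K$ into a vertex of $S_v$, or delete $v$ if $S_v$ is empty.

\item One key $w$. Choose a neighbor $u\in K$ of $w$, and keep the edges from $u$ to the rest of $K$. Let $v\in K\setminus\{u\}$ with $|S_v|\ge2$. Only one kept edge at $v$ does not go to $A'$, so two edges $vx,vx'$ with $x,x'\in A'$ are consecutive around $v$. Draw a new edge $xx'$ along the path $xvx'$. No edge of $G$ is followed by two new edges, so the drawing stays plane. Then contract $K$ into $w$.

\item Two keys $w_1,w_2$. Then $W_K=\{w_1,w_2\}$, so every other vertex of $N[K]\cap A'$ is adjacent to all of $K$. The keys have distinct nonempty neighborhoods in $K$, so they have distinct neighbors $u_1,u_2\in K$, with $u_i$ adjacent to $w_i$. Keep the edge $u_1u_2$, and contract $u_1$ into $w_1$ and $u_2$ into $w_2$. Treat the third vertex of $K$ as in Case~1.
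\end{enumerate}

After removing loops and parallel edges, we obtain a planar graph $H$ on $A'$. In each case, a key in $A'$ is adjacent in $H$ to all the other vertices of $N[K]\cap A'$, which gives (c). Also, $H$ has an edge inside $S_v$ for each $v\in K$ with $|S_v|\ge2$. Every vertex has the same traces as some member of a group, so (a) holds for the big traces contained in $A'$. Finally, a trace on which $\sigma$ is not constant satisfies (a), and two vertices with different values of $\sigma$ satisfy (b).
\end{proofof}

\end{document}
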